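\documentclass[12pt,leqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\re{\mathrm{Re}\,}
\def\ran{\mathrm{ran}\,}
\def\dom{\mathrm{dom}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}

\begin{document}
\begin{center}
{\LARGE\bf Sharp exponents for the convergence\\ at the origin of integrated semigroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\noindent{\bf Abstract:}
Cachia's two characterizations of the rate of convergence at the origin of an integrated semigroup lose an arbitrarily small amount in the exponents. We determine which losses are necessary. In the generation theorem, the extra order of integration can be removed on all reflexive spaces exactly in the tempered case. For a holomorphic semigroup of growth $|z|^\alpha/(\re z)^{\alpha+\beta}$ we find all the exponents in the resulting boundary estimates, and we give a characterization without loss. At the critical order $\alpha+\beta$ the optimal growth is logarithmic, already on Hilbert space if $\beta>0$. If $\beta=0$, uniform convexity lowers it to a power $\nu<1$ of the logarithm, and $\nu$ can be arbitrarily close to $1$ on Hilbert space.}
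\end{quote}

\section{Introduction}

Two exponents are attached to an integrated semigroup: the order $\kappa$ of integration, and the rate $\alpha$ in the estimate $\|S(t)\|=O(t^\alpha)$, $t\to0$. Cachia \cite{C} related them to the resolvent of the generator and, in the holomorphic case, to the growth of an associated semigroup. Our aim is to put both relations in their optimal form. The general theory, which goes back to Arendt \cite{Ar}, is presented in \cite{ABHN}.

\begin{definition}
Let $R$ be a pseudo-resolvent on a complex Banach space $X$, and let $\kappa>0$. A strongly continuous, Laplace transformable function $S:[0,\infty)\to\mathcal L(X)$ is a $\kappa$-times integrated semigroup for $R$ if $R(\lambda)=\lambda^\kappa\hat S(\lambda)$ for large $\lambda$. If continuity is required only on $(0,\infty)$, we add the words ``in the extended sense''.
\end{definition}

When $R(\lambda)$ is injective, it is the resolvent of a closed single-valued operator $A$, the generator. We write $g_\sigma(z)=z^{\sigma-1}/\Gamma(\sigma)$ and $\N=\{1,2,\dots\}$. Powers are principal values, and $[\beta]$ is the integer part of $\beta$.

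Section 2 deals with the generation theorem \cite[Theorem 2.1]{C}. Section 3 contains the main results, which sharpen \cite[Theorems 4.5 and 4.8]{C}. The operators proving optimality are built in Section 4. One of them also answers the question that closes \cite{C}.

\section{Hille--Yosida type estimates}

Let $\kappa>0$ and $0\le\alpha\le\kappa$. We say that $R$ satisfies $(HY_{\kappa,\alpha})$ if, for some $a\ge\omega\ge0$,
\[
\sup_{n\ge0,\ \lambda>a}\ \frac{(\lambda-\omega)^{n+\alpha+1}}{\Gamma(n+\alpha+1)}\,\big\|(\lambda^{-\kappa}R(\lambda))^{(n)}\big\|<\infty .
\]
By \cite[Theorem 2.1]{C}, which extends the case $\alpha=0$ of \cite{Ar,H1}, there is then a $(\kappa+\delta)$-times integrated semigroup $S_{\kappa+\delta}$ for every $\delta>0$, and
\begin{equation}\label{lip}
\|S_{\kappa+1}(t)-S_{\kappa+1}(s)\|\le M(t-s)t^\alpha e^{\omega t},\qquad t>s\ge0 .
\end{equation}
One would like to take $\delta=0$.

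\begin{theorem}\label{gen}
Let $\kappa>0$.

(i) If $X$ is reflexive and $R$ satisfies $(HY_{\kappa,\kappa})$, then $R$ has a $\kappa$-times integrated semigroup $S$, and $\|S(t)\|\le Mt^\kappa e^{\omega t}$.

(ii) If $X$ is reflexive and $R$ is injective and satisfies $(HY_{\kappa,\alpha})$, then $R(\lambda)=\lambda^\kappa\hat S(\lambda)$ with $S$ continuous in the weak operator topology and $\|S(t)\|\le Mt^\alpha e^{\omega t}$.

(iii) There is an operator on $\ell^2$ whose resolvent satisfies $(HY_{\kappa,\alpha})$ for every $\alpha\in[0,\kappa)$, and an operator on $\ell^1$ whose resolvent satisfies $(HY_{\kappa,\kappa})$. Neither generates a $\kappa$-times integrated semigroup, even in the extended sense.
\end{theorem}

The first two assertions combine standard arguments; the substance lies in the third. For $\kappa=0$, the Radon--Nikod\'ym property suffices to obtain strong continuity on $(0,\infty)$ \cite[\S6]{Ar}. The example on $\ell^1$ shows that this extends to no $\kappa>0$.

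\begin{proof}
Let $Z$ be the space of those $x$ for which $S_{\kappa+1}(\cdot)x$ is $C^1$ on $[0,\infty)$. By (\ref{lip}) the derivative is bounded by $Mt^\alpha e^{\omega t}\|x\|$, so $Z$ is closed. It contains $\ker R(\mu)$. It also contains $x=R(\mu)y$, since the resolvent equation and the uniqueness of Laplace transforms give
\[
S_{\kappa+1}(t)x=g_{\kappa+2}(t)x+\int_0^tS_{\kappa+1}(s)(\mu x-y)\,ds .
\]
If $Z=X$, the strong derivative of $S_{\kappa+1}$ is the required integrated semigroup.

In case (i), $\lambda R(\lambda)$ is bounded as $\lambda\to\infty$. By reflexivity $X=\ker R(\mu)\oplus\overline{\ran R(\mu)}$ \cite{K}, so $Z=X$. In case (ii), the adjoint pseudo-resolvent satisfies $(HY_{\kappa,\alpha})$ and has dense range. We apply the above to it and take adjoints. Assertion (iii) is proved in \S\ref{ex1}.
\end{proof}

\section{Holomorphic extension estimates}

\subsection{The optimal exponents}

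Let $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$. In this section $A$ is a closed single-valued operator, not necessarily densely defined, such that
\begin{itemize}
\item[(H)] for each $\theta<\pi$, the resolvent $R(\lambda)$ exists and is polynomially bounded in some sector $a_\theta+\overline{\Sigma_\theta}$ with $a_\theta>0$.
\end{itemize}
This covers the holomorphic integrated semigroups of semi-angle $\pi/2$ in \cite[Theorem 4.3]{C}. As in \cite[\S4.1]{C}, set
\[
S_\sigma(z)=\frac1{2\pi i}\int_{a_\theta+\partial\Sigma_\theta}e^{\lambda z}\lambda^{-\sigma}R(\lambda)\,d\lambda,
\qquad \re z>0,\quad \theta>\frac\pi2+|\arg z| .
\]
This function is holomorphic in $z$, entire in $\sigma$, and exponentially bounded on $[1,\infty)$. One has $S_\sigma'=S_{\sigma-1}$, and $T=S_0$ obeys the semigroup law. For large $\sigma$, $S_\sigma$ is the $\sigma$-times integrated semigroup of $A$ and tends to $0$ at the origin.

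We put $r=|z|$ and $q=|z|/\re z$. We write $F\lesssim G$ if $F(z)\le Me^{\omega|z|}G(z)$ for some $M,\omega\ge0$ and all $z$ in the open right half-plane, or on $(0,\infty)$ when the variable is $t$. For $\alpha,\beta,\gamma,\delta\ge0$ the estimates to be compared are
\[
(E^1_{\alpha,\beta})\quad\|T(z)\|\lesssim\frac{r^\alpha}{(\re z)^{\alpha+\beta}},
\qquad\qquad
(E^2_{\gamma,\delta})\quad\|S_{\gamma+\delta}(z)\|\lesssim r^\gamma .
\]
Cachia proved that $(E^1_{\alpha,\beta})$ implies $(E^2_{\gamma,\delta})$ for $\gamma>\alpha$ and $\delta>\beta$, with $\delta=\beta$ allowed when $\beta<1$ \cite[Theorems 4.5 and 4.8]{C}. Earlier results with a similar loss are due to Boyadzhiev and deLaubenfels \cite{BdL} and to El-Mennaoui (see \cite{CCO}). Later work such as \cite{KW} uses estimates like $(E^1_{\alpha,0})$, together with an $H^\infty$ calculus, to obtain spectral multipliers. For $\beta=0$, the Schr\"odinger group on $L^1(\mathbb R^n)$ shows that the order $\alpha=n/2$ need not be reached \cite{H2}.

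Let $\tau=\alpha+\beta$ throughout, and define
\[
\Lambda_s(q)=\begin{cases}q^s,&s>0,\\1+\log q,&s=0,\\1,&s<0,\end{cases}
\qquad
L_\beta(r)=\begin{cases}1+\log^+(1/r),&\beta\in\N,\\1,&\beta\notin\N.\end{cases}
\]

\begin{theorem}\label{main}
If $(E^1_{\alpha,\beta})$ holds, then for every $\sigma>-1$
\begin{equation}\label{est}
\|S_\sigma(z)\|\lesssim r^{\sigma-\beta}\big(L_\beta(r)+\Lambda_{\tau-\sigma}(q)\big).
\end{equation}
For $\sigma>\tau$, $S_\sigma$ extends norm-continuously to $\re z\ge0$, with $S_\sigma(0)=0$.
\end{theorem}

\begin{theorem}\label{range}
Let $\tau>0$. The following are equivalent:

(i) $(E^1_{\alpha,\beta})$ implies $(E^2_{\gamma,\delta})$ for every $A$ on every Banach space.

(ii) The same implication holds for every densely defined $A$ on a Hilbert space.

(iii) $\gamma+\delta>\alpha+\beta$, and either $\delta>\beta$ or $\delta=\beta\notin\N$.
\end{theorem}

In particular, $(E^1_{\alpha,\beta})$ never implies $(E^2_{\alpha,\beta})$ in general when $\tau>0$. An exact characterization is obtained from a H\"older condition modelled on (\ref{lip}).

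\begin{theorem}\label{char}
Let $\tau>0$ and $0<\epsilon<1$. The following are equivalent:

(i) $(E^1_{\alpha,\beta})$ holds, and $\|R(\lambda)\|=O(\lambda^{\beta-1})$ as $\lambda\to+\infty$.

(ii) $S_{\tau+\epsilon}$ extends to $\re z\ge0$, vanishes at $0$, and for some $M,\omega$ satisfies
\[
\|S_{\tau+\epsilon}(z)-S_{\tau+\epsilon}(z')\|\le Me^{\omega|z|}|z|^\alpha|z-z'|^\epsilon,\qquad |z'|\le|z| .
\]
If $\beta\notin\N$, the resolvent condition in (i) follows from $(E^1_{\alpha,\beta})$.
\end{theorem}

The proofs rest on two lemmas.

\begin{lemma}\label{reg}
Let $\mu\ge0$ and $\int_0^1\|S_\mu(t)\|dt<\infty$. Then $R(\lambda)=\lambda^\mu\hat S_\mu(\lambda)$ for large $\lambda$, and $S_\sigma=g_{\sigma-\mu}*S_\mu$ on $(0,\infty)$ for all $\sigma>\mu$.
\end{lemma}

\begin{proof}
Take a large integer $k$. The function $\Pi=S_{\mu+k}-g_k*S_\mu$ has vanishing $k$-th derivative. It is therefore a polynomial of degree less than $k$, and its coefficients commute with $R(\lambda)$. For $x\in\dom(A^n)$, insert $R(\lambda)x=\sum_{j<n}\lambda^{-j-1}A^jx+\lambda^{-n}R(\lambda)A^nx$ in the definition of $S_\sigma$. This gives
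\[
S_\sigma(t)x=\sum_{j=0}^{n-1}g_{\sigma+j+1}(t)A^jx+S_{\sigma+n}(t)A^nx .
\]
If $n$ is large, the right side tends to $0$ with $t$ for every $\sigma>0$. Hence $\Pi^{(j)}(0)x=0$ for $j<k$. Thus $R(\lambda)^n\Pi=\Pi R(\lambda)^n=0$, and $\Pi=0$ by injectivity. Taking Laplace transforms proves the first claim. It follows that $S_{\sigma+k}$ and $g_{\sigma-\mu+k}*S_\mu$ have the same Laplace transform. They are therefore equal, and we differentiate $k$ times.
\end{proof}

\begin{lemma}\label{taylor}
Let $\mu\le0$, and let $n$ be an integer with $\mu+n\ge0$ and $\mu+n>\beta-1$. Let $L(t)$ be either $1$ or $1+\log^+(1/t)$. Suppose that
\[
\|S_\mu(z)\|\lesssim r^\alpha(\re z)^{\mu-\tau},\qquad
\|S_{\mu+j}(t)\|\lesssim t^{\mu+j-\beta}L(t)\quad(0\le j\le n).
\]
Then $\|S_\sigma(z)\|\lesssim r^{\sigma-\beta}\big(L(r)+\Lambda_{\tau-\sigma}(q)\big)$ for all $\sigma>\mu$.
\end{lemma}

\begin{proof}
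Fix $w>0$ and put $\zeta_u=z+u(w-z)$. We claim that for $\sigma>\mu$ and $z\notin(0,w]$,
\begin{align}
S_\sigma(z)={}&\frac{(z-w)^{\sigma-\mu}}{\Gamma(\sigma-\mu)}\int_0^1u^{\sigma-\mu-1}S_\mu(\zeta_u)\,du
+\sum_{j=1}^ng_{\sigma-\mu-j+1}(z-w)S_{\mu+j}(w)\nonumber\\
&+\int_0^wg_{\sigma-\mu-n}(z-s)S_{\mu+n}(s)\,ds .\label{formula}
\end{align}
For real $z>w$ and $\sigma>\mu+n$, write $S_\sigma=g_{\sigma-\mu-n}*S_{\mu+n}$ by Lemma \ref{reg}, and integrate by parts $n$ times on $[w,z]$. The general case follows by analytic continuation in $z$, and then in $\sigma$ on $\re\sigma>\mu$.

Now choose $w=r/2$. For $0\le s\le w$ we have $r/2\le|z-s|\le3r/2$. So the sum and the last integral in (\ref{formula}) are $\lesssim r^{\sigma-\beta}L(r)$. Moreover
\begin{equation}\label{geom}
|\zeta_u|\le r,\qquad \re\zeta_u\ge\tfrac12\max(\re z,ur)\ge\tfrac r4(q^{-1}+u).
\end{equation}
The first term is therefore
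\[
\lesssim r^{\sigma-\beta}\int_0^1u^{\sigma-\mu-1}(q^{-1}+u)^{\mu-\tau}du
\le Cr^{\sigma-\beta}\Big(q^{\tau-\sigma}+\int_{1/q}^1u^{\sigma-\tau-1}du\Big),
\]
which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cauchy's inequality on the circle of centre $z$ and radius $\frac12\re z$ gives
\begin{equation}\label{cauchy}
\|S_{-1}(z)\|=\|T'(z)\|\lesssim r^\alpha(\re z)^{-\tau-1}.
\end{equation}
Start from $\|T(t)\|\lesssim t^{-\beta}$ and iterate $S_j(t)=S_j(1)+\int_1^tS_{j-1}(s)ds$. This yields
\begin{equation}\label{real}
\|S_j(t)\|\lesssim t^{j-\beta}\quad(j\in\N,\ j<\beta),\qquad
\|S_\beta(t)\|\lesssim L_\beta(t)\quad\text{if }\beta\in\N .
\end{equation}
Lemma \ref{taylor} with $\mu=-1$ and $n=[\beta]+1$ now gives (\ref{est}).

Let $\sigma\ge\tau+\epsilon$ with $0<\epsilon<1$. By (\ref{est}) for $\sigma-1$, we have $\|S_\sigma'(z)\|\le C(\re z)^{\epsilon-1}$ on bounded sets away from $0$. So $S_\sigma(z+h)$ converges uniformly on such sets as $h\downarrow0$. Finally, (\ref{est}) shows that $S_\sigma(z)\to0$ as $z\to0$.
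\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Under (iii), estimate (\ref{est}) gives $\|S_{\gamma+\delta}(z)\|\lesssim r^{\gamma+\delta-\beta}L_\beta(r)\lesssim r^\gamma$. So (iii) implies (i), which implies (ii).

Assume (ii). By Lemma \ref{reg}, $(E^2_{\gamma,\delta})$ forces $\|R(\lambda)\|=O(\lambda^{\delta-1})$. If $\beta>0$, the operator of Proposition \ref{origin} satisfies $(E^1_{0,\beta})$, hence $(E^1_{\alpha,\beta})$. It shows that $\delta\ge\beta$, with strict inequality if $\beta\in\N$. Next suppose that $\sigma=\gamma+\delta\le\tau$. If $\sigma<\tau$, Lemma \ref{reg} and analytic continuation give $S_\tau(z)=\int_0^zg_{\tau-\sigma}(z-\zeta)S_\sigma(\zeta)d\zeta$. So in either case $(E^2_{\gamma,\delta})$ makes $S_\tau$ bounded on bounded sets. This contradicts Theorem \ref{crit}(ii) below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
If $\beta\notin\N$, then $(E^1_{\alpha,\beta})$ and (\ref{real}) give $\|S_{[\beta]}(t)\|\lesssim t^{[\beta]-\beta}$. The last assertion follows from Lemma \ref{reg}.

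Assume (i). If $\beta\in\N$, then $\|S_\beta'(t)\|\lesssim1/t$. Hence, as $\lambda\to\infty$,
\[
\lambda^{1-\beta}R(\lambda)-S_\beta(1/\lambda)=\int_0^\infty e^{-u}\big(S_\beta(u/\lambda)-S_\beta(1/\lambda)\big)du=O(1),
\]
so $S_\beta$ is bounded near $0$. Thus for every $\beta$ we may use Lemma \ref{taylor} with $\mu=-1$, $n=[\beta]+1$ and $L=1$. It gives $\|S_{\tau+\epsilon}'(z)\|\lesssim r^\alpha(\re z)^{\epsilon-1}$. Following Hardy and Littlewood, integrate along the polygon $z,\ z+h,\ z'+h,\ z'$, where $h=|z-z'|$. This proves (ii).

Assume (ii), and put $\sigma=\tau+\epsilon$. Then $\|S_\sigma(t)\|\lesssim t^{\sigma-\beta}$, so the resolvent condition follows from Lemma \ref{reg}. Cauchy's inequalities for $S_\sigma-S_\sigma(z)$ give $\|S_{\sigma-j}(z)\|\lesssim r^\alpha(\re z)^{\epsilon-j}$ for $j\in\N$. Apply Lemma \ref{taylor} with an integer $n>\sigma$, $\mu=\sigma-n$ and $L=1$. At the order $0$ it gives $\|T(z)\|\lesssim r^{-\beta}q^\tau$, which is $(E^1_{\alpha,\beta})$.
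\end{proof}

\begin{remark}\rm
Injectivity of $R$ was used only in Lemma \ref{reg}. There it can be replaced by $\|R(\lambda)\|=o(\lambda^\mu)$, because $\lambda^{-\mu}R(\lambda)-\hat S_\mu(\lambda)=\lambda^k\hat\Pi(\lambda)$ is a polynomial. So Theorem \ref{main} holds for multivalued generators with $\|R(\lambda)\|=o(\lambda^{[\beta]})$, which includes the setting of \cite[Theorem 4.5]{C}. Some such condition is needed, in \cite[Theorem 4.8]{C} as well. Indeed, if $R(\lambda)\equiv J\ne0$ with $J^2=0$, then $T=0$ and $S_\sigma=g_\sigma J$, so $(E^2_{\gamma,\delta})$ fails for $0<\delta<1$.
\end{remark}

\subsection{The critical order}

At $\sigma=\tau$, Theorem \ref{main} allows a logarithmic growth towards the imaginary axis. Along $z_N=i+2^{-N}$ it gives $\|S_\tau(z_N)\|=O(N)$. The sharpness of this bound depends on the geometry of $X$, but only when $\beta=0$.

\begin{theorem}\label{crit}
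Let $\tau>0$.

(i) If $X$ is uniformly convex and $(E^1_{\alpha,0})$ holds, there is $\nu<1$ such that
\[
\|S_\alpha(z)\|\lesssim r^\alpha(1+\log q)^\nu .
\]

(ii) In each of the following cases there is a densely defined $A$ satisfying (H) and $(E^1_{\alpha,\beta})$ such that $\|S_\tau(z_N)\|\ge cN^\nu$ for some $c>0$ and all large $N$:
\begin{itemize}
\item[(a)] $\beta=0$, $\nu=1$, on a reflexive space;
\item[(b)] $\beta=0$, any given $\nu\in(0,1)$, on a Hilbert space;
\item[(c)] $\beta>0$, $\nu=1$, on a Hilbert space.
\end{itemize}
\end{theorem}

For (i) we adapt the argument of Gurarii--Gurarii and James for bases \cite{GG,J}, with the operators $T(t)$ in place of the basis projections. Part (ii) is proved in \S\ref{ex3}.

\begin{proof}[Proof of (i)]
Fix $z$. By (\ref{formula}) with $\mu=n=0$ and $w=r/2$, it suffices to show that
\[
\Big\|\int_0^1u^{\alpha-1}T(\zeta_u)\,du\Big\|\lesssim(1+\log q)^\nu .
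\]
By (\ref{geom}) and (\ref{cauchy}) we have, uniformly for $0<u\le1$ and $0\le s\le r$,
\begin{equation}\label{two}
\|T(\zeta_u+s)\|\lesssim(q^{-1}+u+s/r)^{-\alpha},\qquad\|T'(\zeta_u+s)\|\lesssim r^{-1}u^{-\alpha-1}.
\end{equation}
For integers $0\le a<b$ let
\[
G(a,b)=\int_{2^{-b}}^{2^{-a}}u^{\alpha-1}T(\zeta_u)\,du,\qquad P_b=e^{-\omega t}T(t)\ \text{ with }t=2^{-b}r .
\]
Here $M,\omega$ are the constants in $(E^1_{\alpha,0})$, so that $\|P_b\|\le M$. Use the semigroup law and (\ref{two}), writing $(I-P_b)T(\zeta_u)=-\int_0^t\frac d{ds}\big(e^{-\omega s}T(\zeta_u+s)\big)ds$. Uniformly in $a<b<c$ we get $\|G(a,a+1)\|\lesssim1$ and
\[
\|P_bG(b,c)\|\lesssim2^{b\alpha}\!\int_0^{2^{-b}}\!u^{\alpha-1}du\lesssim1,\qquad
\|(I-P_b)G(a,b)\|\lesssim2^{-b}\!\int_{2^{-b}}^1\frac{du}{u^2}\le1 .
\]
Let $D=Ce^{\omega'r}$ be a common bound for these three norms. For a unit vector $x$ put $y=G(a,b)x$ and $y'=G(b,c)x$. Since
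\[
y+y'=(2P_b-I)(y-y')+2(I-P_b)y+2P_by',
\]
we have $\|y+y'\|\le K\|y-y'\|+4D$, where $K=2M+1$.

By uniform convexity there is $\eta\in(0,\frac12]$, depending only on $X$ and $K$, with the following property: if $\|y\|,\|y'\|\le V$ and $\|y-y'\|\ge V/K$, then $\|y+y'\|\le(2-\eta)V$. If instead $\|y-y'\|<V/K$, the previous inequality gives $\|y+y'\|\le V+4D$. Hence the numbers $V_j=\sup_{b-a\le2^j}\|G(a,b)\|$ satisfy
\[
V_0\le D,\qquad V_{j+1}\le(2-\eta)V_j+4D .
\]
It follows that $V_j\le9D\,2^{j\nu}$ with $\nu=\log_2(2-\eta)<1$. Choose $j\ge0$ with $\log_2q\le2^j\le2(1+\log_2q)$. Then $\|G(0,2^j)\|\lesssim(1+\log q)^\nu$. The remaining integral is over a part of $(0,1/q)$, so it is $\lesssim1$ by (\ref{two}).
\end{proof}

\section{Examples}

For $\sigma>0$ and integers $l\ge0$ let
\[
\Phi_{\sigma,l}(\zeta)=\frac1{\Gamma(\sigma)\,l!}\int_0^1(1-s)^{\sigma-1}s^le^{-\zeta s}ds .
\]
The convolution of $g_\sigma$ with $t^le^{-wt}/l!$ is $t^{\sigma+l}\Phi_{\sigma,l}(wt)$. On $\re\zeta\ge0$ the function $\Phi_{\sigma,l}$ is bounded and Lipschitz. It is a Kummer function, and by \cite[(13.7.2)]{NIST}, uniformly for non-real $\zeta$ with $\re\zeta\ge0$ and $|\zeta|\ge1$,
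\begin{equation}\label{kummer}
\Phi_{\sigma,l}(\zeta)=\frac{(-\zeta)^{-\sigma}e^{-\zeta}}{l!}\big(1+O(|\zeta|^{-1})\big)+O(|\zeta|^{-l-1}).
\end{equation}
We shall also use $\sum_{k\ge1}2^{ks}e^{-2^kt}\le C_st^{-s}$ for $s,t>0$.

In \S\ref{ex2} and \S\ref{ex3}, $A$ is the $\ell^2$-direct sum of operators $A_N$ on finite-dimensional spaces, with its maximal domain. It is closed and densely defined. When the $A_N$ satisfy (H) uniformly, so does $A$, and $S_\sigma$ is the direct sum of the corresponding functions of the $A_N$.

\subsection{A discontinuous orbit}\label{ex1}

We prove Theorem \ref{gen}(iii). Let $t_k=1+2^{-k}$. The intervals $I_k=\{t:|t-t_k|<2^{-k-2}\}$ are disjoint and do not contain $1$. Choose integers $m_k\ge\kappa+1$ so large that
\[
h_k(t)=t^{-\kappa}\big((t/t_k)e^{1-t/t_k}\big)^{m_k}\le2^{-k}\qquad(t>0,\ t\notin I_k).
\]
Then $\sum_kh_k\le2$ and $h_k(t_k)=t_k^{-\kappa}$.

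Let $p\in\{1,2\}$, and let $(e_j)_{j\ge0}$ be the unit vectors of $\ell^p$. Define $J_ke_j=e_{j+1}$ for $j<m_k$, and $J_ke_j=0$ otherwise. Writing $m=m_k$, set
\[
A_k=-w+cJ_k,\qquad w=w_k=m/t_k-ib,\qquad c=\big(m!\,(e/t_k)^m|w|^\kappa\big)^{1/m},
\]
where $b>0$ will be large. Then
\[
G_k(t):=t^{-\kappa}(g_\kappa*e^{\,\cdot A_k})(t)=\sum_{l=0}^m(ct)^l\Phi_{\kappa,l}(wt)J_k^l .
\]
The function $f_k(t)=(ct)^m(-wt)^{-\kappa}e^{-wt}/m!$ has modulus $h_k(t)$. We claim that if $b$ is large enough, then
\begin{equation}\label{block}
\big\|G_k(t)-\Phi_{\kappa,0}(w_kt)I-f_k(t)J_k^{m}\big\|\le2^{-k}\qquad\text{for all }t>0 .
\end{equation}
Keep $k$ fixed and let $b\to\infty$, so that $c/|w|\to0$. If $|w|t\le1$, the terms with $l\ge1$ are $O((c/|w|)^l)$, and $h_k(t)=O(1/|w|)$. If $|w|t\ge1$, use (\ref{kummer}). Its last term contributes $O((c/|w|)^l)$. Its first term contributes $O((c/|w|)^l)$ if $1\le l\le\kappa$, and $O(|w|^{\kappa(l/m-1)})$ if $\kappa<l<m$. For $l=m$ it contributes $f_k(t)+O(h_k(t)/|wt|)$, and $h_k(t)/t$ is bounded. This proves (\ref{block}). We also require $|w_{k+1}|\ge2|w_k|$.

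Now $\Phi_{\kappa,0}(\zeta)=\Phi_{\kappa,0}(0)+O(|\zeta|)$, and $\Phi_{\kappa,0}(\zeta)=O(|\zeta|^{-\min(\kappa,1)})$ for $|\zeta|\ge1$. Splitting the sums at $|w_k|t=1$, we deduce from (\ref{block}) that
\begin{gather}
\sum_k\|G_k(t)\|\le C\big(1+\log^+(1/t)\big),\label{s1}\\
\sup_k\|G_k(t)\|+\sum_k\|G_{k+1}(t)-G_k(t)\|\le C .\label{s2}
\end{gather}
Let $X_1$ be the space of sequences $x=(x_k)$ in $\ell^1$ with finite norm $\|x_1\|+\sum_k\|x_{k+1}-x_k\|$. Let $X_2$ be the space of sequences $(u_k+de_0)$ in $\ell^2$, with $d\in\C$ and finite norm $(\sum_k\|u_k\|^2+|d|^2)^{1/2}$. Then $X_p$ is isometric to $\ell^p$, and $\|x_k\|\le\sqrt2\|x\|$.

Define $S(t)x=(t^\kappa G_k(t)x_k)_k$. On $X_1$, (\ref{s2}) gives $\|S(t)\|\le Ct^\kappa$. On $X_2$, (\ref{s1}) gives $\|S(t)\|\le C_\alpha t^\alpha e^t$ for every $\alpha\in[0,\kappa)$. In both spaces, (\ref{s1}) shows that $S(\cdot)x$ is the pointwise limit of its continuous truncations, so it is measurable. Hence $R(\lambda)=\lambda^\kappa\hat S(\lambda)$ is defined, and differentiation under the integral gives the required conditions $(HY)$. Since $R(\lambda)$ acts on the $k$-th coordinate as $(\lambda-A_k)^{-1}$, it is an injective pseudo-resolvent.

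By the uniqueness of Laplace transforms, applied in each coordinate, a $\kappa$-times integrated semigroup for $R$ in the extended sense would equal $S$ on $(0,\infty)$. Take $x=(e_0,e_0,\dots)$. By (\ref{block}), the norm of the $k$-th coordinate of $S(t_k)x$ tends to $1$, while that of $S(1)x$ tends to $0$. So $S(\cdot)x$ is discontinuous at $t=1$.\hfill$\Box$

\subsection{The singularity at the origin}\label{ex2}

\begin{proposition}\label{origin}
For every $\beta>0$ there is a densely defined operator on a Hilbert space which satisfies (H) and $(E^1_{0,\beta})$, and for which
\[
\limsup_{\lambda\to+\infty}\frac{\|R(\lambda)\|}{\lambda^{\beta-1}L_\beta(1/\lambda)}>0 .
\]
\end{proposition}

\begin{proof}
Let $m=[\beta]$ and $\epsilon=\frac12\min(\beta,1)$. For $N\in\N$ consider the polynomial
\[
\sum_{k=1}^nc_k\xi^k=\begin{cases}
\xi^N\prod_{j=0}^m(\xi-2^{\beta-j}),&\beta\notin\N,\\[1mm]
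(\xi+\dots+\xi^N)(1-\xi^N)\prod_{j=1}^m(\xi-2^j),&\beta\in\N .
\end{cases}
\]
Its coefficients are bounded independently of $N$, and it vanishes at $2^{\beta-j}$ for $0\le j\le m$. On $\C^n$ let
\[
B=\mathrm{diag}(2^k),\qquad A_N=-B,\qquad y=(2^{k\epsilon})_k,\qquad\psi(x)=\sum_kc_k2^{k(\beta-\epsilon)}x_k .
\]
Then $\psi(B^{-j}y)=0$ for $0\le j\le m$. With $|\cdot|$ the Euclidean norm, we give $\C^n$ the Hilbert norm
\[
\|x\|^2=\min\{|u|^2+|d|^2:x=u+dy\}+\sum_{j=0}^m|\psi(B^{-j}x)|^2 .
\]
Thus $\|y\|\le1$, $\|\psi\|\le1$ and $|x_k|\le2^{1+k\epsilon}\|x\|$. For any function $f$ it follows, with $C$ independent of $N$, that
\begin{equation}\label{mult}
\|f(B)\|\le C\sum_k2^{k\beta}|f(2^k)| .
\end{equation}
In particular $\|e^{-zB}\|\le C(\re z)^{-\beta}$.

Next, $\|B^{-1}\|\le C$. Indeed, the terms $\psi(B^{-j-1}x)$ with $j<m$ occur in the norm of $x$. The quantities $|B^{-1}x|$ and $|\psi(B^{-m-1}x)|$ are at most $C\|x\|$, since $\epsilon<1$ and $\beta<m+1$. We also have
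\begin{equation}\label{expand}
(\lambda+B)^{-1}=\sum_{j=1}^m(-\lambda)^{j-1}B^{-j}+(-\lambda)^mB^{-m}(\lambda+B)^{-1}.
\end{equation}
On $\overline{\Sigma_\theta}$ one has $|\lambda+2^k|\ge c_\theta2^k$, so (\ref{mult}) and (\ref{expand}) give $\|(\lambda+B)^{-1}\|\le C_\theta(1+|\lambda|)^m$ there. The direct sum therefore satisfies (H) and $(E^1_{0,\beta})$.

Finally, $\|R(\lambda)\|\ge|F_N(\lambda)|$, where
\[
F_N(\lambda)=\psi\big((\lambda+B)^{-1}y\big)=\sum_k\frac{c_k2^{k\beta}}{\lambda+2^k}.
\]
If $\beta\notin\N$, then $F_N(2^Ns)=2^{N(\beta-1)}F(s)$, where $F$ is a non-zero rational function independent of $N$. We choose $s>0$ with $F(s)\ne0$. If $\beta=m\in\N$, then (\ref{expand}) gives, at $\lambda=2^N$,
\[
\frac{(-1)^mF_N(\lambda)}{\lambda^{m-1}}=\sum_k\frac{c_k2^N}{2^N+2^k}=\sum_{k\le N}c_k+O(1)=N\prod_{j=1}^m(1-2^j)+O(1).\qedhere
\]
\end{proof}

\subsection{The singularity on the boundary}\label{ex3}

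We prove Theorem \ref{crit}(ii). If $\beta'\le\beta$ and $\alpha'+\beta'=\alpha+\beta$, then $(E^1_{\alpha',\beta'})$ implies $(E^1_{\alpha,\beta})$. In case (c) we may therefore lower $\beta$, keeping it positive. So we assume that $\alpha>0$ and $0\le\beta<1$.

Multipliers on conditional bases are a classical source of counterexamples \cite{BC}. Schwenninger \cite{S} used them to obtain lower bounds $|\log\varepsilon|^\nu$, $\nu<1$, for the $H^\infty$ calculus. We combine such multipliers with Jordan blocks.

\begin{lemma}\label{proj}
In each of the cases (a), (b), (c) and for each $N\ge2$, there is a finite-dimensional space $Y_N$, Euclidean in cases (b) and (c), with projections $Q_1,\dots,Q_N$ such that $Q_jQ_k=0$ for $j\ne k$, $\sum_kQ_k=I$, and
\[
\|Q_1+\dots+Q_k\|\le K2^{k\beta},\qquad\sum_k2^{-k\beta}|\langle Q_kv,v'\rangle|\ge cN^\nu
\]
for some unit vectors $v\in Y_N$, $v'\in Y_N'$. The constants $K,c>0$ do not depend on $N$.
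\end{lemma}

\begin{proof}
(a) On $\ell^\infty_N$ define $(Q_1+\dots+Q_k)x=(x_1,\dots,x_k,x_k,\dots,x_k)$. Take $v=((-1)^j)_j$, and let $v'$ be the last coordinate.

(b) Let $W(t)=|\tan(t/2)|^\nu$. Let $Y_N$ be the span of $e^{it},\dots,e^{iNt}$ in $L^2((-\pi,\pi),W\,dt)$, and let $Q_k$ be the coordinate projections. Since $W$ is an $A_2$ weight, the Fourier partial sums are uniformly bounded \cite{HMW}. The function $D=\sum_{k=1}^Ne^{ikt}$ satisfies $|D(t)|\le\min(N,\pi/|t|)$, so $\|D\|\le CN^{(1-\nu)/2}$. For $f\in Y_N$ we have $2\pi f(\pi)=\int f(t+\pi)\overline{D(t)}\,dt$. Since $W(t+\pi)W(t)=1$, the functional $f\mapsto f(\pi)$ has norm at most $\|D\|$. As $\sum_k|(Q_kD)(\pi)|=N$, it remains to normalize $D$ and this functional.

(c) Let $f,g,e_1,\dots,e_{N-1}$ be an orthonormal basis of $Y_N$. Put
\[
Q_k=\langle\,\cdot\,,e_k+2^{k\beta/2}g\rangle\,(e_k+2^{k\beta/2}f)\quad(k<N),\qquad Q_N=I-\sum_{k<N}Q_k .
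\]
For $k<N$ we have $\|Q_k\|=1+2^{k\beta}$ and $\langle Q_kg,f\rangle=2^{k\beta}$. Since $\beta>0$, the claim follows.
\end{proof}

Choose $b_k\in[2^k,2^k+2\pi]$ so that $e^{-ib_k}\langle Q_kv,v'\rangle\ge0$. Fix an integer $m\ge\alpha$, and let $J$ be the nilpotent shift of $\C^{m+1}$. On $Y_N\otimes\C^{m+1}$, normed as the $\ell^2$-sum of $m+1$ copies of $Y_N$, set
\[
A_N=-\sum_kQ_k\otimes(b_k+b_k^{\alpha/m}J).
\]
Then
\[
e^{zA_N}=\sum_{l=0}^m\frac{(-z)^l}{l!}\Big(\sum_kb_k^{\alpha l/m}e^{-b_kz}Q_k\Big)\otimes J^l .
\]
We have $\|Q_k\|\le2K2^{k\beta}$. So unless $l=\beta=0$, the $l$-th term is bounded by
\[
Cr^l(\re z)^{-\beta-\alpha l/m}=Cr^{l(1-\alpha/m)}q^{\alpha l/m}(\re z)^{-\beta}.
\]
If $l=\beta=0$, it is bounded by
\[
\Big\|\sum_{2^kr\le1}Q_k\Big\|+C\sum_{2^kr\le1}2^kr+C\sum_{2^kr>1}(2^kr)^\alpha e^{-2^k\re z}\le Cq^\alpha .
\]
Hence $\|e^{zA_N}\|\le C(1+r)^mq^\alpha(\re z)^{-\beta}$, uniformly in $N$. Because $\beta<1$, the Laplace integrals of $e^{zA_N}$ along the rays $\arg z=\pm(\theta-\pi/2)$ bound the resolvents uniformly in $1+\overline{\Sigma_\theta}$, for $\pi/2<\theta<\pi$. The direct sum thus satisfies (H) and $(E^1_{\alpha,\beta})$. It acts on a reflexive space, which is a Hilbert space in cases (b) and (c).

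In the $N$-th summand of $S_\tau(z)$, the coefficient of $J^m$ is
\[
(-1)^mz^{\tau+m}\sum_kb_k^\alpha\Phi_{\tau,m}(b_kz)Q_k .
\]
At $z=z_N$, formula (\ref{kummer}) gives
\[
b_k^\alpha\Phi_{\tau,m}(b_kz)=\frac{(-z)^{-\tau}}{m!}\,b_k^{-\beta}e^{-b_kz}+O\big(b_k^{-\beta-1}+b_k^{\alpha-m-1}\big).
\]
After multiplication by $\|Q_k\|$ the errors have a bounded sum, since $\beta+\alpha-m-1<0$. Moreover $|e^{-b_kz_N}|\ge e^{-1-\pi}$ for $k\le N$, and the numbers $e^{-b_kz_N}\langle Q_kv,v'\rangle$ are non-negative. Therefore
\[
\|S_\tau(z_N)\|\ge c'\sum_k2^{-k\beta}|\langle Q_kv,v'\rangle|-C\ge c''N^\nu-C,
\]
which completes the proof.\hfill$\Box$

\subsection{Concluding remark}

In \cite[\S5.4]{C} it is asked whether the semigroup associated with a holomorphic integrated semigroup can satisfy $(E^1_{\alpha,\beta})$ for some $\beta>1$ but not for $\beta=1$. It can, even with a densely defined generator on a Hilbert space. The operator of Proposition \ref{origin} satisfies $(E^1_{0,\beta})$, and by Theorem \ref{char} it satisfies no estimate $(E^1_{\alpha',\beta'})$ with $\beta'<\beta$ (increase $\beta'$ slightly to make it a non-integer). For $\beta>2$ its resolvent is not $O(\lambda)$, so it generates no once integrated semigroup, even in the extended sense.

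We have not determined the best exponent $\nu$ in Theorem \ref{crit}(i) as a function of the constant $M$ in $(E^1_{\alpha,0})$.

\end{document}
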